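# Efficient and Triply Robust Causal Inference from Linked Files with Mismatch Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Record linkage produces files in which some rows join the records of two different individuals, and a secondary analyst is not told which. We determine how well an average treatment effect can be estimated from such a file when a random share of the links is audited and no parametric model is imposed on the outcome, the treatment or the mismatches. We derive the semiparametric efficiency bound and construct a triply robust estimator that attains it. Without an audit, the information about the effect can be zero even if all three conventional regression models are correct. The main difficulty is that mismatched rows are dependent, so that the likelihood is a sum of permanents. We show that it is nevertheless locally asymptotically normal, with an explicit score. It follows that the widely used mixture likelihood is in general inefficient and that its sandwich standard errors are in general inconsistent. We bound both defects sharply.

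## 1 Introduction

Many observational studies are assembled from files that share no unique identifier. Linking such files creates mismatches, which bias subsequent analyses [2, 11]. In secondary analysis the linkage has been done by someone else. The analyst has the linked file and perhaps a clerical audit of some of its rows.

A leading remedy treats the rows as a sample from a mixture of correct and incorrect links [17, 18]. Slawski [16] applies this approach to the average treatment effect (ATE). His full-file estimators need a correct outcome model and a correct mismatch model, and he poses multiple robustness as an open problem. His audit-based estimators tolerate a wrong outcome model, at the cost of a much larger variance. This leaves a basic question: what accuracy is possible without these models, and how can it be reached?

Standard efficiency theory does not answer it, because the rows are not independent. If the outcome of one individual is attached to the wrong row, that individual's covariates still appear elsewhere in the file. The mixture is the law of a single row, and the product of the mixture densities is only a pseudo-likelihood [17].

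**Contributions and Related Work.** We work with the exact law of the file and prove the following.

1. The file is locally asymptotically normal along every path that is differentiable in quadratic mean. Its score is $(I+K)^{-1}\ell$, where $\ell$ is the mixture score and $K$ is an explicit operator (Theorem 1). This quantifies the errors made by treating rows as independent (Corollary 2).
2. We obtain the nonparametric efficiency bound for the ATE in all three linkage scenarios of [16], for every positive audit fraction (Theorem 3).
3. An explicit estimator attains the bound, comes with valid standard errors, and can remain consistent when the mismatch model is wrong (Theorem 4).
4. Without an audit, regression models alone do not guarantee root-$n$ inference (Proposition 5).

To our knowledge, no efficiency bound for the exact law of a partially mismatched file has appeared in the literature. Bayesian methods that link and estimate jointly are developed in [7, 15]. Robach et al. [13] study identification and bias after linkage. Ferman and Finamor [6] treat randomized experiments in which each unit has a set of candidate outcomes.

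The closest theory concerns completely broken samples [4]. Bai and Hsing [1] and Jiao, Wu and Xu [10] analyze the likelihood ratio against independence for a known joint law. Harchaoui, Liu and Pal [9] show that conditional means given a broken sample are additive to first order, and [5] gives a central limit theorem for the associated Gibbs permutations. In our setting the set of permuted rows is itself latent and depends on covariates. We share with Le Cam and Yang [12] the strategy of studying the complete-data score conditionally on the observations. Our estimator builds on augmented weighting [8, 14] and cross-fitting [3].

**Organization.** §2 contains the setup and the results, §3 gives two examples, and §4 concludes. The proofs are in the appendix.

**Notation.** We write $Qf=\int f\,dQ$, and $L_0^2(Q)$ for the centered square-integrable functions.

| Symbol | Meaning | Symbol | Meaning |
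|---|---|---|---|
| $X,E,Y$ | covariates, exposure, outcome | $M,R$ | mismatch and audit indicators |
| $\mu_e(X)$ | $\mathbb E[Y\mid X,E=e]$ | $p(X)$ | $\mathbb P(E=1\mid X)$ |
| $\delta(X)$ | $\mu_1(X)-\mu_0(X)$ | $h(X)$ | $\mathbb P(M=1\mid X)$ |
| $\tau$ | $\mathbb E\,\delta(X)$, the ATE | $o(X)$ | $h(X)/\{1-h(X)\}$ |

## 2 Methodology

### 2.1 Setup

The units $U_i=(A_i,B_i,C_i)$, $1\le i\le n$, are i.i.d. with law $P$. The parts $A_i$ and $B_i$ take values in standard Borel spaces and are stored in Files A and B. The label $C_i\in\{0,\dots,J\}$ is latent. Class $0$ is linked correctly, and units within each other class are confused with one another. The analyst observes the unordered rows
$$O_i=(A_i,B_i^*),\qquad B_i^*=B_{\pi(i)}.$$
Let $\alpha_c=P(C=c)$, which is positive for $c\ge1$, and let $Q_c$ be the law of $(A,B)$ given $C=c$. For $c\ge1$ let $\bar Q_c$ be the product of the two marginals of $Q_c$, and set $\bar Q_0=Q_0$. The mixture model for one row is $\bar P=\sum_{c=0}^J\alpha_c\bar Q_c$.

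- **(A1)** Given the units, $\pi$ fixes class $0$ and acts independently on the other classes, as a uniformly random permutation or as a uniformly random single cycle.
- **(A2)** For $c\ge1$, $Q_c$ and $\bar Q_c$ have the same null sets, and the maximal correlation of $A$ and $B$ under $Q_c$ is at most some $\gamma<1$.

For the causal problem we take $J=1$, write $M=C$, and split $W=(X,E,Y)$ as in [16]:

| | File A | File B |
|---|---|---|
| Scenario I | $X,E$ | $Y$ |
| Scenario II | $X$ | $E,Y$ |
| Scenario III | $X,Y$ | $E$ |

- **(A3)** Consistency and unconfoundedness given $X$ hold, and $M$ is independent of $(E,Y)$ given $X$.
- **(A4)** The functions $p$ and $h$ are bounded away from $0$ and $1$, and $\mathbb E[Y^4\mid X,E]$ is bounded.

**Discussion.** The two mechanisms in (A1) are those used in the simulations and the case study of [16]. Several classes allow for blocking. They also allow for missed links between files on the same units: such records form a class whose label is visible, and the analyst pairs them at random.

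Assumption (A2) holds for Gaussian outcomes with bounded regression functions, and for binary outcomes with probabilities bounded away from $0$ and $1$. In Scenarios I and II the conditional laws of $B$ given $A$ then share a common component, which forces $\gamma<1$. In Scenario III it suffices that $E$ is not a function of $A$. Covariates describing link quality are included in $X$, and no exclusion restriction is imposed on them.

*Audit sample.*

- **(A5)** The $R_i$ are i.i.d. Bernoulli$(\rho)$ with known $\rho$, independent of everything else, and $M_i$ is revealed when $R_i=1$.

Appending $(R,RM)$ to File A makes this a special case of the general model.

### 2.2 The Exact Likelihood

For $f\in L^2(\bar P)$ and $c\ge1$, write the analysis of variance of $f$ under $\bar Q_c$ as
$$f(a,b)=\bar f_c+f_c^A(a)+f_c^B(b)+f_c^\circ(a,b).$$
Sums of the main effects over class $c$ are not changed by $\pi$. They can therefore be attributed to units. Let $f^\flat(U)=f(A,B)$ if $C=0$, and $f^\flat(U)=\bar f_c+f_c^A(A)+f_c^B(B)$ if $C=c\ge1$. Define
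$$V(f)=\operatorname{Var}_Pf^\flat+\sum_{c\ge1}\alpha_c\bar Q_c(f_c^\circ)^2=\operatorname{Var}_{\bar P}f+2\sum_{c\ge1}\alpha_cQ_c(f_c^Af_c^B).\tag{1}$$
With $\eta_c=\alpha_c\,d\bar Q_c/d\bar P$, define
$$Kf(a,b)=\sum_{c\ge1}\eta_c(a,b)\big\{Q_c[f_c^B\mid A=a]+Q_c[f_c^A\mid B=b]\big\}.$$
On $L_0^2(\bar P)$ this operator is self-adjoint with norm at most $\gamma$, and $V(f)=\bar P[f(I+K)f]$ (Appendix A).

Let $t\mapsto P_t$ be differentiable in quadratic mean at $P_0=P$, with score $s$. The score of the corresponding mixture model is
$$\ell_s=\eta_0\,s(a,b,0)+\sum_{c\ge1}\eta_c\big\{Q_c[s\mid A=a]+Q_c[s\mid B=b]-Q_cs\big\}.$$
Write $\mathbb P_{n,t}$ for the law of the linked file under $P_t$, and $\mathbb G_nf=n^{-1/2}\sum_i\{f(O_i)-\bar Pf\}$.

**Theorem 1.** *Suppose (A1) holds and $P$ satisfies (A2). Then $\mathbb G_nf\rightsquigarrow N(0,V(f))$ for every $f\in L^2(\bar P)$. For every path as above, with $f_s=(I+K)^{-1}\ell_s$,*
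$$\log\frac{d\mathbb P_{n,1/\sqrt n}}{d\mathbb P_{n,0}}=\mathbb G_nf_s-\tfrac12V(f_s)+o_P(1).$$

Locally, then, one average over the rows carries all the information in the sum of permanents. The series $f_s=\sum_{j\ge0}(-K)^j\ell_s$ converges geometrically.

We say that an estimator has *influence function* $f\in L_0^2(\bar P)$ if its error is $n^{-1/2}\{\mathbb G_nf+o_P(1)\}$. The sandwich formulas in [16, 17] use outer products of row-wise contributions, and thus estimate $\bar Pf^2$. They omit the last term of (1).

**Corollary 2.** *Consider a parametric model that is differentiable in quadratic mean, under (A1) and (A2). Let $\ell$ be its vector of mixture scores, and suppose $\mathcal I_0=\bar P\ell\ell^\top$ is nonsingular. The information in the linked file is $\mathcal I=\bar P[\ell\,\{(I+K)^{-1}\ell\}^\top]$. An estimator with influence function $\mathcal I_0^{-1}\ell$, such as a regular maximizer of the mixture likelihood, has an asymptotic covariance $\Sigma$ with*
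$$(1-\gamma)\mathcal I_0^{-1}\preceq\Sigma\preceq(1+\gamma)\mathcal I_0^{-1},\qquad \mathcal I^{-1}\preceq\Sigma\preceq(1-\gamma^2)^{-1}\mathcal I^{-1}.$$
*It is efficient if and only if $K$ maps the span of the components of $\ell$ into itself.*

The constants are sharp (§3.1).

### 2.3 The Efficiency Bound for the ATE

Put
$$q=\frac E{p(X)}-\frac{1-E}{1-p(X)},\qquad r=q\,\{Y-\mu_E(X)\},\qquad D=\delta(X)-\tau+r.$$
For error-free data the efficiency bound is $\mathbb ED^2$ [8]. Let $\bar{\mathbb E}$ denote expectation for one row together with its indicator $M$, under the mixture model. Write $\eta=\eta_1$ for the posterior probability of a mismatch given $(A,B^*)$.

Consider triples $\kappa=(g,w,\varphi)$ of functions of $(a,b)$. Here $g=u(a)+v(b)$ with $u(A)$ and $v(B)$ square integrable, $w\in L^2(\bar Q_1)$, and $\varphi\in L^2(\bar P)$. Let $m_g(X)=\mathbb E[g(A,B)\mid X]$, $\tilde g=g-m_g$ and $w^\circ=w_1^\circ$. Evaluating all functions at the row, define
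$$F_\kappa=\delta+(1-M)\Big\{\frac r{1-h}-o\,\tilde g\Big\}+M(\tilde g+w^\circ),\qquad f_\kappa=\varphi+\frac R\rho(F_\kappa-\varphi)-\tau.\tag{2}$$

**Theorem 3.** *Assume (A1)–(A5) with $\rho>0$, in any of the three scenarios. The influence functions of regular estimators of $\tau$ are all of the form $f_\kappa$, and*
$$V(f_\kappa)=\mathbb ED^2+\mathbb E[o(\tilde g-r)^2]+\bar{\mathbb E}[M(w^\circ)^2]+(\rho^{-1}-1)\,\bar{\mathbb E}(F_\kappa-\varphi)^2.\tag{3}$$
*The efficiency bound is $V^*=\min_\kappa V(f_\kappa)$, that is,*
$$V^*=\mathbb ED^2+\min_{g,w}\Big\{\mathbb E[o(\tilde g-r)^2]+\bar{\mathbb E}[M(w^\circ)^2]+\frac{1-\rho}\rho\,\bar{\mathbb E}\Big[\eta(1-\eta)\Big(w^\circ+\frac{\tilde g-r}{1-h}\Big)^2\Big]\Big\}.\tag{4}$$
*For every regular estimator, the limit law of $\sqrt n(\hat\tau-\tau)$ is a convolution of $N(0,V^*)$ with another law. No estimator has a local asymptotic minimax squared error below $V^*$.*

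The first term in braces is the loss that remains under a complete audit. Mismatched rows reduce it to the extent that $r$ is additive across the two files. The other two terms describe how unaudited rows are best used.

### 2.4 An Efficient and Triply Robust Estimator

Fix functions $a_1,a_2,\dots$ of $A$ and $b_1,b_2,\dots$ of $B$, bounded by one. We require that $\{a_j\}$, $\{b_l\}$ and $\{a_jb_l\}$ have dense span in the respective $L^2$ spaces. Indicators of countable generating algebras qualify for every $P$. Let $L=\lceil\log n\rceil$. We take $u$ in the span of the $a_j$, $v$ in the span of the $b_l$, and $w,\varphi$ in the span of the $a_jb_l$, with $j,l\le L$. The vector $\beta$ collects all the coefficients.

*Step 1.* Split the rows at random into two folds. For each fold, use the other fold to estimate $\mu_0,\mu_1,p,h$ and the regressions $m_{a_j},m_{b_l}$. Any method may be used that reads $B^*$ only in audited correct rows. By (A3), all these functions except $h$ are regressions among such rows. We require the estimates to be uniformly bounded, with $\hat p$ and $\hat h$ uniformly bounded away from $0$ and $1$.

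*Step 2.* Form $\hat w^\circ$ by replacing each $a_jb_l$ in $w$ with $(a_j-\bar a_j)(b_l-\bar b_l)$, where the bars denote averages over the audited mismatches. Substitute all the estimates into $F_\kappa$, and set
$$\hat\tau(\beta)=\frac1n\sum_i\Big\{\varphi_i+\frac{R_i}\rho(\hat F_i-\varphi_i)\Big\},$$
$$\hat V(\beta)=\frac1{n\rho}\sum_{i:R_i=1}\Big[\frac{1-M_i}{1-\hat h_i}\big\{\hat D_i^2+\hat o_i(g_i-\hat m_{g,i}-\hat r_i)^2\big\}+M_i(\hat w_i^\circ)^2+\frac{1-\rho}{\rho}(\hat F_i-\varphi_i)^2\Big],$$
where $\hat D_i=\hat\delta_i-\hat\tau(0)+\hat r_i$.

*Step 3.* Let $\hat\beta$ minimize $\hat V(\beta)+|\beta|^2/L$, and report $\hat\tau=\hat\tau(\hat\beta)$. This is a ridge regression with $O(\log^2n)$ coefficients.

Let $e_\mu,e_p,e_h,e_m$ be the largest $L^2(P_X)$ errors among the estimates of each type, and put
$$e_n=e_\mu(e_p+e_h)+e_he_m.$$

**Theorem 4.** *Assume (A1)–(A5) with $\rho>0$.*

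*(i) If $e_n=O_P(n^{-\nu})$ for some $\nu>0$, then $\hat\tau\to\tau$ in probability. In particular, it suffices that any one of the pairs $(\mu,m)$, $(\mu,h)$, $(p,h)$ is estimated at a polynomial rate. The other estimates may be inconsistent.*

*(ii) Suppose that for some $\nu>0$ all four errors are $O_P(n^{-\nu})$ and $e_n=O_P(n^{-1/2-\nu})$. Then $\hat\tau$ is regular,*
$$\sqrt n(\hat\tau-\tau)\rightsquigarrow N(0,V^*),\qquad\text{and}\qquad\hat V(\hat\beta)\to V^*\ \text{in probability}.$$

The pair $(\mu,m)$ gives the protection against a wrong mismatch model asked for in [16]. Part (ii) applies whenever all four errors are $O_P(n^{-\nu})$ with $\nu>1/4$.

### 2.5 Files without an Audit

The audit cannot be replaced by regression models alone.

**Proposition 5.** *Assume (A1)–(A4) and $\rho=0$. Suppose $h$ is constant, $d\bar Q_1/dQ_1$ is bounded, and $\bar Q_1D\ne0$. Then there is a path $P_t$ in the model with $d\tau(P_t)/dt\neq0$ at $t=0$ and*
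$$\|\mathbb P_{n,a/\sqrt n}-\mathbb P_{n,0}\|_{TV}\to0\qquad\text{for every }a\in\mathbb R.$$
*Hence no estimator is root-$n$ consistent uniformly along this path. In Scenario I the condition $\bar Q_1D\neq0$ reads $\tau\ne0$. There the path keeps $p$ fixed and $h$ constant, and it preserves linearity of $\mu_0$ and $\mu_1$.*

The boundedness condition holds for the binary outcomes of §2.1. Any general guarantee for unaudited files must therefore use something further, such as the shape of the error law or variation in $h$.

## 3 Examples

### 3.1 Gaussian Means

Let $(A,B)$ be normal with unit variances and correlation $\gamma$, and let mismatches occur at a constant rate $\alpha$. For $f=b\pm a$ we have
$$V(f)=2(1\pm\gamma),\qquad\operatorname{Var}_{\bar P}f=2(1\pm\gamma)\mp2\alpha\gamma.$$
At every positive mismatch rate, row-wise standard errors can thus be too small or too large.

Now take $\alpha=1$. If the means are $(\theta,\pm\theta)$, then at $\theta=0$ we have $\ell=a\pm b$ and $K\ell=\pm\gamma\ell$. If the means are $(0,\theta)$, then $\ell=b$ and $(I+K)^{-1}\ell=(b-\gamma a)/(1-\gamma^2)$, so $\Sigma=1$ and $\mathcal I^{-1}=1-\gamma^2$. The constants in Corollary 2 are therefore attained.

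### 3.2 The Cost of a Small Audit

With correct models, the audit-based doubly robust estimator of [16] corresponds to $\kappa=(0,0,\delta)$. Its variance is
$$\operatorname{Var}\delta+\rho^{-1}\,\mathbb E[r^2/(1-h)].$$
In Scenario I, put $\bar\mu=\mathbb E[Y\mid M=1]$ and choose $g=q(\bar\mu-\mu_E)$ and $w=q(y-\bar\mu)/(1-h)$. Since $\mathbb E[q\mid X,M]=0$, we have $m_g=-\delta$ and $w^\circ=w$. Consequently
$$w^\circ+\frac{\tilde g-r}{1-h}=\frac{\delta}{1-h}.$$
By Jensen's inequality $\bar{\mathbb E}[\eta(1-\eta)\mid X]\le h(1-h)$, so (4) gives
$$V^*\le V_1+(\rho^{-1}-1)\,\mathbb E[o\,\delta^2],$$
where $V_1<\infty$ does not depend on $\rho$. The coefficient of $\rho^{-1}$ is now controlled by the size of the treatment effect instead of the outcome noise. When $\delta\equiv0$, the gain over the audit-based estimator is unbounded as $\rho\to0$.

## 4 Conclusion

We have identified the local limit experiment of a partially mismatched file and the best attainable accuracy for the ATE, and we have given a triply robust estimator that reaches it. The results are asymptotic, and we have not studied finite-sample behavior. Three cases remain outside the theory: linkage errors consisting mainly of pairwise swaps, audit fractions that vanish with $n$, and mismatch probabilities that depend on the outcome given $X$. The last is covered by Theorem 1 but not by Theorems 3 and 4.

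## Appendix

### A Preliminaries

Orthogonality of the analysis of variance gives the second equality in (1). For $f,f'\in L_0^2(\bar P)$ it also gives
$$\bar P[f'Kf]=\sum_{c\ge1}\alpha_cQ_c\big(f_c^Af_c'^B+f_c'^Af_c^B\big),\qquad\bar P[\ell_sf]=P[sf^\flat].$$
The first form is symmetric. For $f'=f$, (A2) bounds its absolute value by
$$\gamma\sum_{c\ge1}\alpha_cQ_c\{(f_c^A)^2+(f_c^B)^2\}\le\gamma\bar Pf^2.$$
This proves the claims about $K$. We write $V(f,f')$ for the inner product associated with $V$.

Let $\mathcal H$ consist of the tuples $\psi=(\psi^\flat,\psi_1^\circ,\dots,\psi_J^\circ)$, where $\psi^\flat\in L_0^2(P)$ and $\psi_c^\circ\in L^2(\bar Q_c)$ has zero mean in each argument. Give $\mathcal H$ the norm
$$\|\psi\|^2=P(\psi^\flat)^2+\sum_{c\ge1}\alpha_c\bar Q_c(\psi_c^\circ)^2.$$
For $f\in L_0^2(\bar P)$ put $Tf=(f^\flat,f_1^\circ,\dots,f_J^\circ)$. Then $\|Tf\|^2=V(f)$, and
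$$\langle Tf_s,Tf\rangle=V(f_s,f)=P[sf^\flat]=\langle(s,0),Tf\rangle.\tag{5}$$
Thus $Tf_s$ is the projection of $(s,0)$ on the range of $T$.

Call an index $i$ with $C_i\ge1$ *long* if its cycle has length at least three, and *short* otherwise. The expected number of short indices is at most $2J$. Define
$$S_n(\psi)=n^{-1/2}\Big\{\sum_i\psi^\flat(U_i)+\sum_{i\text{ long}}\psi^\circ_{C_i}(O_i)\Big\}.$$
We use the following fact repeatedly.

**(O)** Given the labels and $\pi$, the units are independent. If $\pi(i)\neq i$, then $\psi^\circ_{C_i}(O_i)$ is conditionally orthogonal to every square-integrable function that omits $U_i$ or $U_{\pi(i)}$. Distinct long rows involve distinct pairs of units.

It follows that $\mathbb ES_n(\psi)^2\le\|\psi\|^2$. Because $\pi$ preserves classes, we also have
$$\mathbb G_nf=S_n(Tf)+n^{-1/2}\sum_{i\text{ short}}f^\circ_{C_i}(O_i)=S_n(Tf)+o_P(1).\tag{6}$$
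The last step holds because the sum has $O_P(1)$ terms, and each term has one of finitely many conditional laws.

### B A Lemma on Pooled Data

Let $\omega_1,\omega_2,\dots$ be i.i.d. Each determines a *tag* $\zeta_b$ and a finite point measure $\xi_b$. Let $\mathcal G_N=\sigma(\zeta_1,\dots,\zeta_N,\sum_{b\le N}\xi_b)$. Let $H$ be the set of $\chi\in L_0^2$ for which $\chi(\omega_1)+\chi(\omega_2)$ is almost surely $\mathcal G_2$-measurable.

**Lemma 6.** *If $\Gamma\in L_0^2$ is orthogonal to $H$ and $t_N\to t$, then*
$$\mathbb E\Big[\exp\Big\{it_NN^{-1/2}\sum_{b\le N}\Gamma(\omega_b)\Big\}\Bigm|\mathcal G_N\Big]\to e^{-t^2\mathbb E\Gamma^2/2}\quad\text{in }L^1.$$

*Proof.* Consider the symmetric square-integrable kernels $z(\omega_1,\omega_2)$ with $\mathbb E[z\mid\mathcal G_2]=0$, and write $z_1=\mathbb E[z\mid\omega_1]$. Suppose $\chi\in L_0^2$ is orthogonal to every such $z_1$. Put $\Phi=\chi(\omega_1)+\chi(\omega_2)$ and $z=\Phi-\mathbb E[\Phi\mid\mathcal G_2]$. This kernel is symmetric, because exchanging $\omega_1$ and $\omega_2$ preserves $\mathcal G_2$. Hence
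$$\mathbb Ez^2=\mathbb E[z\Phi]=2\,\mathbb E[z_1\chi]=0,$$
so $\chi\in H$. Therefore $\Gamma$ lies in the closure of the linear space $\{z_1\}$. Both sides of the claim are $L^2$-continuous in $\Gamma$, uniformly in $N$, so we may assume $\Gamma=z_1$.

Group the indices into batches of size $m\ge2$. For each batch put
$$Z=\frac1{2(m-1)}\sum_{b\ne b'}z(\omega_b,\omega_{b'}).$$
By Hoeffding's decomposition, $Z$ equals the batch sum of $\Gamma$ plus a centered remainder with second moment at most $\mathbb Ez^2$. Replacing $N^{-1/2}\sum\Gamma$ by $N^{-1/2}\sum Z$ therefore costs at most $(\mathbb Ez^2/m)^{1/2}+o(1)$ in $L^2$.

Condition on all tags and on the sum of the $\xi_b$ within each batch. This $\sigma$-field, with the incomplete last batch revealed, contains $\mathcal G_N$. The variables $Z$ are conditionally independent. They are also conditionally centered, since $z(\omega_b,\omega_{b'})$ has mean zero given $\zeta_b,\zeta_{b'},\xi_b+\xi_{b'}$ and all the other $\omega$'s.

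The sum of their conditional variances, divided by $N$, tends to $\mathbb EZ^2/m$ by the law of large numbers. The conditional Lindeberg sums have expectations tending to zero. So the conditional characteristic function tends to $\exp\{-t^2\mathbb EZ^2/(2m)\}$. Finally, let $m\to\infty$ and use $\mathbb EZ^2/m\to\mathbb E\Gamma^2$. ∎

### C Proof of Theorem 1

Let $\mathcal F_n$ be generated by the linked file. The main step is the following.

**Lemma 7.** *For every $\psi\in\mathcal H$, $S_n(\psi)\rightsquigarrow N(0,\|\psi\|^2)$. If $\psi$ is orthogonal to the range of $T$, then $\mathbb E[e^{itS_n(\psi)}\mid\mathcal F_n]\to e^{-t^2\|\psi\|^2/2}$ in $L^1$ for every $t$.*

*Proof. Step 1: cutting the cycles into independent blocks.* For $c\geq 1$ define a partition $\Pi_c$ of $\{1,\dots,n\}$. It is trivial if class $c$ forms a single cycle. Otherwise it is the cycle partition of an independent uniform permutation. Deleting elements from the cycles of a uniform permutation leaves a uniform permutation. We may therefore take the cycles of $\pi$ in class $c$ to be the intersections of that class with the cells of $\Pi_c$.

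The order within these cycles may be chosen as any function of the labels and partitions. Indeed, two such choices are conjugate by a label-preserving relabeling of the units, so they give the same joint law to the file and $S_n(\psi)$.

Condition on the partitions. Their common refinement has $O_P(\log^Jn)$ cells. Fix $k_0$ and $k\ge2$, and cut each cell into blocks of $k_0+k$ units, setting the leftovers aside. The number $N$ of blocks satisfies $N(k_0+k)/n\to1$ in probability, and the blocks $\omega_b$ are i.i.d.

The first $k_0$ units of a block are its *reserve*, and the others are its *core*. The block is *good* if its reserve contains at least two units of each class $c\ge1$. In a good block, call the first two reserve units of class $c$ the *head* and the *tail*. Form the *string*
$$\text{head, core units of class }c\text{ in index order, tail}.$$
Let $\pi$ send each member of a string other than the tail to the next member. Within each cycle, arrange the strings and the remaining units by smallest index.

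For a good block, let $\xi$ be the point measure of its *interior rows*. These are the rows indexed by heads and core units, and there are $J+k$ of them. The tag $\zeta$ records the reserve labels, the $B$-part of each head, the $A$-part of each tail, and all other reserve units. For a bad block, let $\xi=0$ and let $\zeta$ record the whole block.

Every non-interior row can be reconstructed from the tags, the leftovers and the partitions. Hence the file is a function of $\mathcal G_N$, the leftovers and the partitions.

*Step 2: approximation.* Put
$$\Gamma(\omega)=1_{\rm good}\sum_{i\in\rm core}\big\{\psi^\flat(U_i)+1_{C_i\ge1}\,\psi^\circ_{C_i}(O_i)\big\}.$$
The core is independent of the reserve, and mismatched core units of good blocks are long. By (O), $\mathbb E\Gamma^2=k\,\mathbb P(\text{good})\|\psi\|^2$ and
$$\mathbb E\Big\{S_n(\psi)-n^{-1/2}\sum_b\Gamma(\omega_b)\Big\}^2\le\Big\{1-\frac{Nk}n\,\mathbb P(\text{good})\Big\}\|\psi\|^2.\tag{7}$$
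The right side vanishes as we let $n$, then $k$, and then $k_0$ tend to infinity. The first assertion now follows from the ordinary central limit theorem. By (7) and Lemma 6, the second will follow once we show that $\Gamma\perp H$. Fix $\chi\in H$.

*Step 3: $\chi$ is additive over the interior rows.* Fixing $\omega_2$ in the definition of $H$ shows that $\chi$ is a function of $(\zeta,\xi)$. We work on the good event.

By (A2), making the two parts of each string unit independent given the labels does not change null sets. Under this modified law, $(\zeta,\xi)$ is generated by independent coordinates $x_0,\dots,x_{J+k}$. Here $x_0$ is the tag, $x_c\sim\bar Q_c$ for $1\le c\le J$, and the other $k$ coordinates have law $\bar P$. As a function of $x$, $\chi$ is symmetric in $x_1,\dots,x_{J+k}$.

Take independent copies $x$ and $x'$. For $j\ge1$, exchanging $x_j$ with $x_j'$ preserves their joint law, the tags and the pooled rows. It therefore preserves $\chi(x)+\chi(x')$ almost surely. Fixing $x'$, we see that $\chi(x)$ is the sum of a function $f_j(x_j)$ and a function not involving $x_j$. Thus $\chi-\sum_{j\ge1}f_j(x_j)$ depends on none of $x_1,\dots,x_{J+k}$.

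The law of each $x_j$ is dominated by $\bar P$. Symmetry between coordinates $j$ and $J+1$ then shows that $f_j-f_{J+1}$ is constant almost everywhere for the law of $x_j$. So there are finite measurable functions $\chi_0$ and $f$ with
$$\chi=\chi_0(\zeta)+\sum_{i\text{ interior}}f(O_i)\quad\text{almost surely on the good event}.\tag{8}$$

*Step 4: $f$ is square integrable.* Fix $c\ge1$. Condition on a good configuration of labels in which the first two core units, say $U_1$ and $U_2$, belong to class $c$. Then $\pi(1)=2$. Resample these two units independently. The mixed second difference of $\chi$ is square integrable, and by (8) it equals
$$f(A_1,B_2)-f(A_1',B_2)-f(A_1,B_2')+f(A_1',B_2').$$
Fixing $A_1'$ and $B_2'$ gives $f=u(a)+v(b)+w(a,b)$, with $w\in L^2(\bar Q_c)$ and with $u,v$ finite and measurable.

The first difference of $\chi$ in $U_1$ is also square integrable. Its $w$-terms are evaluated at independent pairs, so $u(A)+v(B)\in L^2(Q_c)$.

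Let $u_t$ and $v_t$ be the truncations of $u$ and $v$ to $[-t,t]$. Truncation is odd and 1-Lipschitz, so $|u_t+v_t|\le|u+v|$. By (A2),
$$(1-\gamma)(\operatorname{Var}u_t+\operatorname{Var}v_t)\le\operatorname{Var}_{Q_c}(u_t+v_t)\le Q_c(u+v)^2.$$
Apply Fatou's lemma to $\{u_t(A)-u_t(A')\}^2$, and likewise for $v$. This shows that $u$ and $v$ are square integrable, so $f\in L^2(\bar Q_c)$.

If $\alpha_0>0$, a first difference in a core unit of class $0$ gives $f\in L^2(Q_0)$. Hence $f\in L^2(\bar P)$ and $1_{\rm good}\,\chi_0\in L^2$. Moving a constant into $\chi_0$, we may assume $\bar Pf=0$.

*Step 5: orthogonality.* Given the reserve, $\Gamma$ has mean zero. It is thus orthogonal to $1_{\rm good}\,\chi_0$. The sum in (8) equals
$$\sum_{i\in\rm core}\big\{f^\flat(U_i)+1_{C_i\ge1}f^\circ_{C_i}(O_i)\big\}+\sum_{c\ge1}\big\{\bar f_c+f_c^A(A_{\rm head})+f_c^B(B_{\rm tail})+f_c^\circ(O_{\rm head})\big\}.$$
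In the second sum, the first three terms are functions of the reserve. The fourth is orthogonal to $\Gamma$ by (O). Applying (O) to the first sum gives
$$\mathbb E[\Gamma\chi]=k\,\mathbb P(\text{good})\,\langle\psi,Tf\rangle=0.\qquad∎$$

*Proof of Theorem 1.* The central limit theorem follows from (6) and Lemma 7.

The conditional law of $\pi$ given the units does not depend on $t$. The complete-data likelihood ratio is therefore that of an i.i.d. sample:
$$\Lambda_n=\exp\{S_n(s,0)-\tfrac12Ps^2+o_P(1)\}.$$
It is uniformly integrable, and $\mathbb E\Lambda_n\to1$. The likelihood ratio of the file is thus $\mathbb E[\Lambda_n\mid\mathcal F_n]+o_P(1)$.

Put $\psi=(s,0)-Tf_s$. By (5), $\psi$ is orthogonal to the range of $T$, and $Ps^2=V(f_s)+\|\psi\|^2$. By (6),
$$S_n(s,0)=\mathbb G_nf_s+S_n(\psi)+o_P(1).$$
By Lemma 7, the conditional law of $S_n(\psi)$ given $\mathcal F_n$ converges weakly in probability to $N(0,\|\psi\|^2)$.

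For fixed $c>0$, the functions $x\mapsto e^{y+x}\wedge c$, $y\in\mathbb R$, are uniformly bounded and uniformly Lipschitz. With $Z$ an independent standard normal variable, it follows that
$$\mathbb E[\Lambda_n\wedge c\mid\mathcal F_n]=\mathbb E_Z\big[\exp\{\mathbb G_nf_s+\|\psi\|Z-\tfrac12Ps^2\}\wedge c\big]+o_P(1).$$
Let $c\to\infty$, using uniform integrability on the left and tightness of $\mathbb G_nf_s$ on the right. The likelihood ratio is then $\exp\{\mathbb G_nf_s-V(f_s)/2\}+o_P(1)$, as claimed. ∎

### D Proof of Corollary 2

The formula for $\mathcal I$ follows from Theorem 1. Reparametrize so that $\mathcal I_0$ is the identity. Then $\Sigma=\bar P[\ell\{(I+K)\ell\}^\top]$, and $\|K\|\le\gamma$ gives the first pair of inequalities.

The vector $\ell-\mathcal I^{-1}(I+K)^{-1}\ell$ has $V$-covariance matrix $\Sigma-\mathcal I^{-1}$. This gives $\mathcal I^{-1}\preceq\Sigma$. Equality holds exactly when that vector vanishes, which is equivalent to the stated invariance.

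For the last bound we use Kantorovich's argument. On $[1-\gamma,1+\gamma]$ we have $x+(1-\gamma^2)/x\le2$. Applying this to $I+K$ yields
$$\Sigma\preceq2I-(1-\gamma^2)\mathcal I\preceq\{(1-\gamma^2)\mathcal I\}^{-1}.\qquad∎$$

### E Proof of Theorem 3

Multiply the law of $W$ by $1+ts_1(W)$, and replace $h$ by $h+th(1-h)s_2(X)$. Here $s_1$ and $s_2$ are bounded and $\mathbb Es_1=0$. For small $t$ these paths stay in the model. Their scores $s=s_1+(M-h)s_2$ are dense in the tangent space. Direct differentiation gives $d\tau/dt=\mathbb E[Ds]$, as in [8].

Call $f\in L_0^2(\bar P)$ a *gradient* if $P[sf^\flat]=\mathbb E[Ds]$ for all these scores. By (5), Theorem 1 and Le Cam's third lemma, an estimator with influence function $f$ is regular exactly when $f$ is a gradient.

*The gradients.* Every function of a row can be written as
$$f=F-\tau+N,\qquad N=(R/\rho-1)(F-\varphi).$$
Here $\varphi-\tau$ is the value of $f$ at $R=0$, and $F-\tau$ is its average over $R$ given $(A,B^*,M)$. The term $N^\flat$ is centered given $(W,M)$, so it is orthogonal to all scores. Write $F=g+w^\circ$ on $\{M=1\}$, with $g$ additive.

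A function of $(W,M)$ has a unique representation $\vartheta_0(W)+(M-h)\vartheta(W)$. A centered such function is orthogonal to all scores exactly when $\vartheta_0=0$ and $\mathbb E[\vartheta\mid X]=0$. So $f$ is a gradient exactly when
$$F^\flat=\delta+r+(M-h)\vartheta\quad\text{with}\quad\mathbb E[\vartheta\mid X]=0.$$
Setting $M=1$ gives $m_g=\delta$ and $\vartheta=(\tilde g-r)/(1-h)$. Setting $M=0$ then gives $F=F_\kappa$. Conversely, for every $\kappa$,
$$F_\kappa^\flat=\delta+r+(M-h)\frac{\tilde g-r}{1-h}.\tag{9}$$
The gradients are therefore exactly the functions $f_\kappa$.

*Their variance.* The term $N$ is $\bar P$-orthogonal to $F-\tau$. Its $B$-main effect vanishes, and its $A$-main effect is a multiple of $R/\rho-1$. It thus contributes nothing to the cross term in (1), and
$$V(f_\kappa)=\operatorname{Var}F_\kappa^\flat+\bar{\mathbb E}[M(w^\circ)^2]+\bar{\mathbb E}N^2.$$
Together with (9), this gives (3). The best $\varphi$ is $\bar{\mathbb E}[F_\kappa\mid A,B^*]$. The values of $F_\kappa$ at $M=1$ and $M=0$ differ by $w^\circ+(\tilde g-r)/(1-h)$, which gives (4).

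*The bound.* By (5), $f$ is a gradient exactly when $V(f,f_s)=\mathbb E[Ds]$ for all $s$. All gradients thus have the same $V$-projection $f^*$ on the closure of $\{f_s\}$. This projection is itself a gradient, and
$$V(f_\kappa)=V(f^*)+V(f_\kappa-f^*).\tag{10}$$
Hence $V^*=V(f^*)$.

We now apply the convolution and minimax theorems [19, Theorems 3.11.2 and 3.11.5]. They concern locally asymptotically normal experiments indexed by a linear subspace of a Hilbert space, and a parameter whose local derivative is a continuous linear functional of norm $\sigma$. They state that $N(0,\sigma^2)$ is a convolution factor of the limit law of every regular estimator, and that $\sigma^2$ is a lower bound on the local asymptotic minimax squared error. Theorem 1 verifies the hypotheses for the subspace $\{f_s\}$ with inner product $V$, with $\sigma^2=V(f^*)$. ∎

### F Proof of Theorem 4

We may assume $\nu\le1/2$. Write $\tilde O(a_n)$ for $O_P(a_n\log^Cn)$ with some constant $C$, and write $f_\beta$ for $f_\kappa$. All quantities below are affine or quadratic in $\beta$, with $O(\log^4n)$ coefficients. Moment bounds that are uniform over these coefficients therefore give $\tilde O$ bounds that are uniform over $|\beta|\le\log n$.

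We also use the following consequence of (6). If $f$ has bounded $L^2(\bar P)$ norm and is bounded on mismatched rows, then
$$\mathbb E|\mathbb G_nf|=O(1).\tag{11}$$
By (A4), this applies to the coefficients of $f_\beta$. It also applies to the coefficients of the summands of $\hat V$ evaluated at the true functions.

*Step 1: expansion.* Write $\hat F_i-F_i=\Delta_i+M_i(\hat w_i^\circ-w_i^\circ)$.

Consider one product $a_jb_l$, and let $S$ be the set of audited mismatches. The sum over $S$ of the second term equals
$$-|S|\,(\bar a_j-\bar Q_1a_j)(\bar b_l-\bar Q_1b_l).$$
Given the labels, the audit and $\pi$, each bar is an average of $|S|$ independent variables. By Cauchy–Schwarz, this expression has $L^1$ norm at most one.

On a mismatched row, $\Delta_i=(\hat\delta-\delta-\hat m_g+m_g)(X_i)$, which does not involve $B_i^*$. On a correct row, $B_i^*=B_i$. Thus $\Delta_i$ depends only on unit $i$ and the fitted functions. Those functions depend only on the units of the other fold, because they read $B^*$ only in correct rows.

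Conditionally on the other fold, the terms $R_i\Delta_i/\rho$ within a fold are therefore i.i.d. With $p_1=p$ and $p_0=1-p$, their mean is
$$\sum_{e=0}^1(2e-1)\,\mathbb E\Big[(\hat\mu_e-\mu_e)\Big\{1-\frac{(1-h)p_e}{(1-\hat h)\hat p_e}\Big\}\Big]+\mathbb E\Big[\frac{(\hat h-h)(\hat m_g-m_g)}{1-\hat h}\Big].$$
This is $\tilde O(e_n)$. Their conditional second moments are $\tilde O(\bar e^{\,2})$, where $\bar e=e_\mu+e_p+e_h+e_m$ is bounded. We obtain
$$\hat\tau(\beta)-\tau=n^{-1/2}\mathbb G_nf_\beta+\tilde O(e_n+n^{-1/2}\bar e+n^{-1}).\tag{12}$$

Since $\hat V\ge0$ and $\hat V(0)=O_P(1)$, we have $|\hat\beta|^2\le L\hat V(0)=O_P(\log n)$. So $|\hat\beta|\le\log n$ with probability tending to one. Part (i) now follows from (11) and (12).

*Step 2: the estimated variance.* Assume the conditions of (ii). By (A3), (A5) and (3), the summands of $\hat V(\beta)$ evaluated at the true functions and the true $\tau$ have mixture expectation $V(f_\beta)$. By (11), their average deviates from it by $\tilde O(n^{-1/2})$.

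Substituting the estimates changes each coefficient by $\tilde O(n^{-\nu})$. This follows from Cauchy–Schwarz and cross-fitting, since the conditional moments of $Y$ are bounded and the errors of $\bar a_j$, $\bar b_l$ and $\hat\tau(0)$ are $\tilde O(n^{-1/2})$. Therefore
$$\sup_{|\beta|\le\log n}|\hat V(\beta)-V(f_\beta)|=\tilde O(n^{-\nu}).\tag{13}$$

*Step 3: efficiency.* Let $\beta_n$ minimize $V(f_\beta)+|\beta|^2/L$. Then $|\beta_n|^2\le LV(f_0)$. The map $(u,v,w,\varphi)\mapsto f_\kappa$ is $L^2$-continuous and the dictionaries have dense span. The penalized minimum therefore tends to $V^*$, and (10) gives $V(f_{\beta_n}-f^*)\to0$.

The penalty makes the criterion strongly convex, so (13) gives $|\hat\beta-\beta_n|^2/L=\tilde O(n^{-\nu})$. By (11), $\mathbb G_n(f_{\hat\beta}-f_{\beta_n})=o_P(1)$.

Next apply (6) to $f_{\beta_n}-f^*$. The term $S_n$ tends to zero in $L^2$. The short rows contribute $o_P(1)$, because $f^*$ is fixed and $f_{\beta_n}$ is bounded by a power of $\log n$ on mismatched rows. Combining this with (12),
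$$\sqrt n(\hat\tau-\tau)=\mathbb G_nf^*+o_P(1).$$
Theorem 1 gives the normal limit, and $\hat\tau$ is regular because $f^*$ is a gradient. Finally, (13) gives
$$V^*\le V(f_{\hat\beta})\le V(f_{\beta_n})+|\beta_n|^2/L+o_P(1)=V^*+o_P(1),$$
and a second use of (13) gives $\hat V(\hat\beta)\to V^*$. ∎

### G Proof of Proposition 5

Write $h\equiv\alpha$, $Q=Q_1=Q_0$, $\bar Q=\bar Q_1$ and $k=d\bar Q/dQ$. For small $|t|$, let $W$ have law $(1+t)Q-t\bar Q$. Let $M$ be independent of $W$, with mismatch rate $1-(1-\alpha)/(1+t)$. Since $k$ is bounded, this path stays in the model. It is differentiable in quadratic mean with score
$$s=1-k+(M-\alpha)/\alpha.$$
We have $Q[k\mid A]=Q[k\mid B]=1$ and $\eta=\alpha k/(1-\alpha+\alpha k)$. Hence
$$\ell_s=-(1-\eta)k+\eta(1-\alpha)/\alpha=0.$$
By Theorem 1, the likelihood ratio at $t=a/\sqrt n$ tends to one in probability. The total variation distance therefore tends to zero.

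On the other hand, $d\tau/dt=\mathbb E[Ds]=-\bar QD\ne0$. The values of $\tau$ at $t=0$ and $t=a/\sqrt n$ thus differ by an arbitrarily large multiple of $n^{-1/2}$ as $a$ grows. This rules out uniform root-$n$ consistency.

In Scenario I, $\bar QD=\mathbb E[q(\mathbb EY-\mu_E)]=-\tau$. The path preserves the law of $(X,E)$ and replaces $\mu_e$ by $(1+t)\mu_e-t\,\mathbb EY$. ∎
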